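\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,array,fullpage}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Exa}[subsection]{Example}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{Par}[subsection]{}

\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Qc}{\mathcal{Q}_{\mathrm{c}}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\su}{\mathrm{sc}}
\newcommand{\one}{\mathbf{1}}

\title{\large\textbf{Distributions modulo two and the undecidability of\\ standardness for finite algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
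\maketitle

\begin{abstract}
A finite algebra $M$ is \textit{standard} if every Boolean topological algebra that embeds algebraically in a power of $M$ also embeds topologically in one. We prove that no algorithm decides whether a finite algebra is standard, even if the algebra has just one binary and one unary operation. To each finite set of tiles we associate a finite algebra that is standard when the tiles cover the plane. When they do not, we exhibit two Boolean topological algebras that are isomorphic as algebras, exactly one of which lies in the associated topological quasivariety. Hence it is also undecidable whether the topological quasivariety generated by a finite algebra is first-order axiomatizable. The proof is phrased as a comparison between functional distributions over the two-element field and finite sums of Dirac distributions.
\end{abstract}

\section{Introduction}\label{sec:intro}

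The dualities of Stone and Priestley, and the many natural dualities that have followed them \cite{CD}, lead one to study classes of the form
$$\Qc(M) = \mathsf{IS_cP}(M),$$
consisting of the isomorphic copies of closed substructures of powers of a finite discrete structure $M$. Sometimes such a \textit{topological quasivariety} has the simplest description one could hope for. Work of Numakura \cite{Num} shows, for instance, that a semilattice with a compatible Boolean topology always embeds topologically in a power of the two-element semilattice. On the other hand, Stralka \cite{Str} found a closed partial order on a Boolean space that does not give a Priestley space. Clark, Davey, Haviar, Pitkethly and Talukder \cite{CDHPT} isolated the property at issue. A finite algebra $M$ is \textbf{standard} if a Boolean topological algebra belongs to $\Qc(M)$ as soon as its underlying algebra belongs to the quasivariety $\Q(M) = \mathsf{ISP}(M)$. For the role of standardness in the theory of full dualities, see \cite{DPW}.

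Clark, Davey, Freese and Jackson \cite{CDFJ} gave a sufficient condition for standardness in terms of syntactic congruences. Clark, Davey, Jackson and Pitkethly \cite{CDJP} developed methods for refuting it, and also for refuting the weaker property that $\Qc(M)$ has some first-order axiomatization. This line of work raises the question whether standardness of a finite algebra can be recognized by an algorithm. The closest result known to us is due to Nurakunov and Stronkowski \cite{NS}, who settled the analogous question for varieties: it is undecidable whether every Boolean topological algebra in the \textit{variety} generated by a given finite algebra is profinite. Their proof uses a theorem of Moore \cite{Moo}, which builds in turn on McKenzie's encoding of Turing machines \cite{McK}. That result concerns $\mathsf{HSP}(M)$ and continuous maps to arbitrary finite algebras. Standardness of $M$ concerns $\mathsf{ISP}(M)$ and continuous maps to $M$ itself, and to the best of our knowledge its decidability has remained open.

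In this paper we settle that question, together with the corresponding question for first-order axiomatizability (\ref{thm:main}, \ref{cor:main}):
\begin{center}
\begin{minipage}{5.4in}
\textit{There is no algorithm that decides, given a finite algebra $M$ with one binary and one unary operation, whether $M$ is standard. Nor is there one that decides whether $\Qc(M)$ is first-order axiomatizable.}
\end{minipage}
\end{center}
The obstruction that we use is different from the one in \cite{NS}, since all the Boolean topological algebras in our quasivarieties are profinite (\ref{rem:profinite}).

Part of our argument can be phrased in terms of the \textit{functional distribution monad} of Lucyshyn-Wright \cite{Lu}. There, an algebraic theory and a dualizing object determine a notion of distribution by way of the commutant of the theory. For modules over a commutative ring $R$, the distributions on a space $S$ are the elements of the double dual
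$$DS = R\text{-Mod}([S,R],R).$$
The monad $D$ agrees with the free-module monad on finite discrete objects \cite[4.13]{Lu}, although it is larger in general. For $R = \FF$, both the disagreement and the agreement have counterparts in our proof.

The disagreement corresponds to the failure of standardness. Let $\epsilon:E \to W$ be a continuous map from a Boolean space to a Boolean topological vector space. The linear functionals that vanish on the image of $\epsilon$ annihilate only the finite sums of values of $\epsilon$. The \textit{continuous} ones annihilate every integral of $\epsilon$ with respect to a distribution on $E$. We design our algebra so that certain pairs of elements can be separated only by such a functional.

The agreement corresponds to the link with tilings. On finitely many test functions, a distribution is a finite sum of Dirac distributions, and such a sum lifts from $\FF$ to $\NN$. The $2$-adic valuations of the lifted values can serve as coordinates in a grid. Thus, if a given set of tiles covers the plane, then any integral that threatens standardness produces a certain labelling by tiles. This labelling is an element of the algebra, and its presence makes the relevant set of finite sums into the solution set of an equation. That set is then closed, and continuous functionals suffice after all.

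Several ingredients are borrowed. The undecidability of the tiling problem is due to Berger \cite{Ber}. Tilings were used by Larrauri \cite{Lar} to prove undecidability results about integer relaxations of promise constraint satisfaction problems. Colouring integers by $p$-adic data is familiar from Rado's work \cite{Rado}, and our parity sets carry a truncated form of the structure of Segal's $\Gamma$-sets \cite{Seg}. The comparison of two topologies on a single algebra is a method of \cite{CDJP}, and the passage from many sorts to one is classical \cite{Barr,Tay}.

In \S\ref{sec:background} we fix terminology, and in \S\ref{sec:dist} we record the two facts about distributions that we need. In \S\ref{sec:parity} we introduce parity sets and their labellings. In \S\ref{sec:algebra} we define a finite many-sorted algebra $M_T$ for each tile set $T$ and state the dichotomy that it satisfies. The proof occupies the next three sections: \S\ref{sec:tilings} relates labellings to tilings, \S\ref{sec:homs} characterizes the members of $\Qc(M_T)$ in terms of linear functionals, and \S\ref{sec:proof} combines these results. In \S\ref{sec:onesort} we pass to ordinary algebras with two operations.

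\section{Background and notation}\label{sec:background}

\begin{Par}[\textbf{Boolean topological algebras}]
It will be convenient to allow algebras with several sorts. Signatures have finitely many sorts and finitely many finitary operation symbols, and every sort of an algebra is required to be non-empty. We write $A_s$ for the sort $s$ of an algebra $A$, and $h_s$ for the corresponding component of a homomorphism $h$. An algebra is \textit{trivial} if each of its sorts has one element.

A \textbf{Boolean space} is a compact Hausdorff space with a basis of clopen sets. Any two disjoint closed subsets of such a space are separated by a clopen set. A \textbf{Boolean topological algebra} $A$ is an algebra whose sorts are Boolean spaces and whose operations are continuous. Its underlying algebra is denoted by $|A|$. Finite algebras carry the discrete topology. We write $2 = \{0,1\}$ and $\NN = \{0,1,2,\dots\}$, and $\chi_U$ denotes the characteristic function of $U$.
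\end{Par}

\begin{Par}[\textbf{Standardness}]\label{par:standard}
Let $M$ be a finite algebra. An algebra belongs to $\Q(M)$ if any two distinct elements of the same sort are separated by a homomorphism to $M$. Every identity or quasi-identity that holds in $M$ holds throughout $\Q(M)$. A Boolean topological algebra belongs to $\Qc(M)$ if any two distinct elements of the same sort are separated by a continuous homomorphism to $M$. By compactness, it is equivalent to require a topological isomorphism with a closed subalgebra of a power of $M$.

We say that $M$ is \textbf{standard} if every Boolean topological algebra $A$ with $|A| \in \Q(M)$ belongs to $\Qc(M)$. Equivalently, $\Qc(M)$ consists of the Boolean topological models of the quasi-identities of $M$. More generally, $\Qc(M)$ is \textbf{first-order axiomatizable} if it consists of the Boolean topological models of some set of first-order sentences in the signature of $M$.

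Let us call $M$ \textbf{ambiguous} if there are Boolean topological algebras $A \notin \Qc(M)$ and $A' \in \Qc(M)$ with $|A| \cong |A'|$. In this case no property of underlying algebras characterizes $\Qc(M)$. In particular, $\Qc(M)$ is not first-order axiomatizable and $M$ is not standard.

Some authors exclude the empty power from the definitions of $\Q(M)$ and $\Qc(M)$. This affects only the trivial algebras, and it changes none of these three notions.
\end{Par}

\begin{Par}[\textbf{Vector spaces and Boolean algebras}]\label{par:profinite}
A Boolean topological group is profinite \cite[Ch.~VI]{Joh}. Hence, in a Boolean topological vector space $W$ over $\FF$, the open subspaces form a neighbourhood basis at $0$. By a \textit{functional} on $W$ we mean a linear map $W \to \FF$, and we write $\langle N \rangle$ for the linear span of a subset $N$. If a subspace $V$ is closed and $w \notin V$, then $w \notin V + U$ for some open subspace $U$. As $W/U$ is finite, we obtain the following:
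\begin{equation}\label{eq:closed}
\text{\textit{some continuous functional vanishes on $V$ and takes the value $1$ at $w$.}}
\end{equation}

Now let $B$ be a Boolean topological Boolean algebra, and let $X$ be the set of continuous Boolean homomorphisms $B \to 2$. It is well known that the evaluation map $B \to 2^X$ is a topological isomorphism; we recall the argument. Regard $B$ as a vector space under the symmetric difference $+$. Given $b \ne 0$, choose an open subspace $U$ that omits $b$. The ideal $\{a \mid a \wedge a' \in U \text{ for all } a'\}$ omits $b$, and it is open by compactness. Passing to the finite quotient, we find $x \in X$ with $x(b) = 1$. So evaluation is injective. Its image is dense, since finitely many distinct homomorphisms to $2$ are jointly surjective, and compactness finishes the proof.
\end{Par}

\begin{Par}[\textbf{Tilings}]\label{par:tilings}
A \textbf{tile set} is a finite non-empty set $T$ with two binary relations $T_1$ and $T_2$. A \textbf{tiling} of a subset $R \subseteq \ZZ^2$ is a map $\theta:R \to T$ such that
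$$(\theta(i,j),\theta(i+1,j)) \in T_1 \qquad\text{and}\qquad (\theta(i,j),\theta(i,j+1)) \in T_2$$
whenever the points concerned lie in $R$. By K\"onig's lemma, $T$ tiles the plane $\ZZ^2$ if and only if it tiles every square $\{0,\dots,k\}^2$. Berger \cite{Ber} showed how to compute from a Turing machine a tile set that tiles the plane if and only if the machine does not halt. Thus the set of tile sets that tile the plane is $\Pi^0_1$-complete.
\end{Par}

\section{Distributions with values in the two-element field}\label{sec:dist}

\begin{Par}[\textbf{Functional distributions}]
Given a Boolean space $S$, let $[S,\FF]$ be the vector space of continuous maps $S \to \FF$. A \textbf{distribution} on $S$ is a linear map $\mu:[S,\FF] \to \FF$. Since $S$ is compact, $[S,\FF]$ is discrete under continuous convergence. So these are the functional distributions on $S$ in the scalar $\FF$-linear context in convergence spaces \cite[7.4, 7.5]{Lu}. Each point $s \in S$ determines a \textit{Dirac distribution} $\phi \mapsto \phi(s)$.

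The next lemma is the form in which we shall use the fact that every distribution on a finite space is a sum of Dirac distributions.
\end{Par}

\begin{Lem}\label{lem:dirac}
Let $\mu$ be a distribution on a Boolean space $S$, and let $\Phi \subseteq [S,\FF]$ be finite. Then there are points $s_1,\dots,s_k \in S$, with $k \geq 0$, such that $\mu(\phi) = \sum_{i=1}^k \phi(s_i)$ for all $\phi \in \Phi$.
\end{Lem}
\begin{proof}
Partition $S$ into finitely many non-empty clopen blocks on which all members of $\Phi$ are constant. Choose one point from each block $U$ with $\mu(\chi_U) = 1$. The required formula holds for the characteristic function of each block, and hence for each $\phi \in \Phi$ by linearity.
\end{proof}

\begin{Prop}\label{prop:alternative}
Let $\epsilon:S \to W$ be a continuous map from a Boolean space to a Boolean topological vector space over $\FF$, and let $w \in W$. Exactly one of the following holds:
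\begin{enumerate}
\item There is a continuous functional $\lambda$ on $W$ with $\lambda\epsilon = 0$ and $\lambda(w) = 1$.
\item There is a distribution $\mu$ on $S$ such that $\lambda(w) = \mu(\lambda\epsilon)$ for every continuous functional $\lambda$ on $W$.
\end{enumerate}
In the second case we call $w$ an \textnormal{\textbf{integral}} of $\epsilon$ with respect to $\mu$.
\end{Prop}
\begin{proof}
The two statements are clearly incompatible. If the first fails, then $\lambda\epsilon \mapsto \lambda(w)$ is a well-defined linear map on a subspace of $[S,\FF]$. Any linear extension of it to $[S,\FF]$ is a distribution as required.
\end{proof}

\begin{Exa}\label{exa:ones}
Let $e_j$ $(j \in \NN)$ be the unit vectors in $\FF^{\NN}$. Together with $0$ they form a closed subset $S$. The constant sequence $\one$ is not in $\langle S \rangle$, so some functional vanishes on $S$ and sends $\one$ to $1$. No continuous functional does so, because the sums $e_0 + \dots + e_j$ converge to $\one$. Thus $\one$ is an integral of the inclusion of $S$, although it is not a finite sum of elements of $S$.
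\end{Exa}

\section{Parity sets and their labellings}\label{sec:parity}

\begin{Par}[\textbf{The monoid $\Gamma$}]
Let $\Omega$ be the set of all quadruples $x = (x_1,x_2,x_3,x_4)$ of pairwise disjoint finite subsets of $\NN$, possibly empty. Let $\Gamma$ be the finite set of all quadruples of pairwise disjoint subsets of $\{1,2,3,4\}$. For $x \in \Omega$ and $m \in \Gamma$, define $xm$ by
$$(xm)_i = \bigcup_{j \in m_i} x_j \qquad (i = 1,\dots,4).$$
The same formula makes $\Gamma$ a monoid, with identity $1 = (\{1\},\{2\},\{3\},\{4\})$, and $\Omega$ is then a right $\Gamma$-set.

For disjoint subsets $I,J \subseteq \{1,2,3,4\}$ we put
$$[I,J] = (I,J,\emptyset,\emptyset) \in \Gamma, \qquad [I] = [I,\emptyset],$$
and we write subsets as strings of digits. For example, if $x \in \Omega$ then $x[3,12] = (x_3,\,x_1 \cup x_2,\,\emptyset,\,\emptyset)$. In any right $\Gamma$-set we have $(xm)[i] = x[m_i]$.
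\end{Par}

\begin{Def}
Let $X$ be a right $\Gamma$-set, and let $R$ be $\NN$ or $\FF$. A function $f:X \to R$ is \textbf{additive} if
$$f(xm) = \sum_{j \in m_1} f(x[j]) \qquad (x \in X,\; m \in \Gamma).$$
\begin{enumerate}
\item A \textbf{mark} of $X$ is an additive function $X \to \NN$ that takes only the values $0$ and $1$.
\item A \textbf{parity set} is a right $\Gamma$-set $X$ equipped with an additive function $c:X \to \FF$. A \textbf{morphism} of parity sets is an equivariant map that preserves $c$.
\item The \textbf{type} of a point $x$ of a parity set is $(c(x[1]),\dots,c(x[4])) \in \FF^4$. A parity set is \textbf{full} if each element of $\FF^4$ is the type of some point.
\end{enumerate}
\end{Def}

\begin{Exa}\label{exa:omega}
We regard $\Omega$ as a parity set by letting $c(x)$ be the cardinality of $x_1$ modulo $2$. It is clearly full. Each $j \in \NN$ determines a mark of $\Omega$, namely $x \mapsto \chi_{x_1}(j)$.
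\end{Exa}

\begin{Exa}\label{exa:Y}
Let $Y = \FF^4 \times \Gamma$, with $(\gamma,m)m' = (\gamma,mm')$ and $c(\gamma,m) = \sum_{j \in m_1}\gamma_j$. This is a finite parity set. It is full, since $(\gamma,1)$ has type $\gamma$.

Suppose that we are given, in a parity set $X$, a point $x_\gamma$ of type $\gamma$ for each $\gamma \in \FF^4$. Then $(\gamma,m) \mapsto x_\gamma m$ is a morphism $Y \to X$, by the additivity of $c$. Consequently, \textit{every point of a full parity set $X$ lies in the image of a morphism $Y \to X$.}
\end{Exa}

From now until the end of \S\ref{sec:proof}, we fix a tile set $T$ and put $n = |T| + 2$.

\begin{Def}\label{def:valid}
A \textbf{labelling} of a parity set $X$ is an $n$-tuple $t = (\eq,\su,(t_a)_{a \in T})$ of functions $X \to 2$. It is \textbf{valid at} a point $x$ if the following conditions hold.
\begin{enumerate}
\item[(V0)] For each $m \in \Gamma$ there is exactly one $a \in T$ with $t_a(xm) = 1$. We denote it by $\tau(xm)$.
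\item[(V1)] If $c(x[1]) = c(x[2]) = 1$, then $\eq(x[1,2]) = 1$.
\item[(V2)] If $\eq(x[1,2]) = \eq(x[1,3]) = 1$, then $\su$ takes the value $1$ at one or more of $x[1,23]$, $x[2,13]$, $x[3,12]$.
\item[(V3)] If $\eq(x[1,2]) = \su(x[1,3]) = \su(x[2,4]) = 1$, then $\eq(x[3,4]) = 1$.
\item[(V4)] If $\su(x[1,2]) = 1$, then $(\tau(x[1,3]),\tau(x[2,3])) \in T_1$ and $(\tau(x[3,1]),\tau(x[3,2])) \in T_2$.
\end{enumerate}
A labelling is \textbf{valid} if it is valid at every point.
\end{Def}

The symbols $\eq$ and $\su$ are meant to suggest that two sets have equal levels, or successive levels, and $\tau$ assigns a tile to a pair of levels.

\begin{Par}[\textbf{The algebra of subsets of a parity set}]\label{par:powerset}
Let $\Sigma$ be the signature of Boolean algebras, enlarged by a constant $c$ and by unary symbols $\sigma_m$ $(m \in \Gamma)$. For a parity set $X$, the product $2^X$ is a Boolean topological $\Sigma$-algebra, where $(\sigma_m b)(x) = b(xm)$ and $c$ is the given function. Each $\sigma_m$ is a Boolean endomorphism, and
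\begin{equation}\label{eq:laws}
\sigma_1 = \mathrm{id}, \qquad \sigma_m\sigma_{m'} = \sigma_{mm'}, \qquad \sigma_m c = \sum_{j \in m_1}\sigma_{[j]}c .
\end{equation}
The notions introduced above are expressible in this signature, uniformly in $X$. An element $b \in 2^X$ is a mark if and only if
\begin{equation}\label{eq:mark}
\sigma_m b = \bigvee_{j \in m_1}\sigma_{[j]}b \quad (m \in \Gamma), \qquad\qquad \sigma_{[i]}b \wedge \sigma_{[j]}b = 0 \quad (i \ne j).
\end{equation}
For each $\gamma \in \FF^4$ there is a closed term $\kappa_\gamma$ that denotes the set of points of type $\gamma$. The validity of $t$ at $x$ is a Boolean condition on the values of $c$ and $t$ at the points $xm$. Hence there is an $n$-ary term $\nu$ such that $\nu(t)(x) = 1$ if and only if $t$ is valid at $x$. In particular, $t$ is valid if and only if $\nu(t) = 1$.

A morphism $y:Y \to X$ induces a continuous $\Sigma$-homomorphism $y^*:2^X \to 2^Y$, given by $y^*b = b \circ y$. It therefore preserves marks and valid labellings.
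\end{Par}

\section{The algebra associated to a tile set}\label{sec:algebra}

\begin{Par}[\textbf{The signature}]
We use five sorts $B$, $W$, $E$, $P$, $O$. The sort $B$ carries the operations of $\Sigma$, and the sort $W$ carries a binary operation $+$ and a constant $0$. The remaining operations are
$$g:W \to B, \qquad \epsilon:E \to W, \qquad \omega:P \to W,$$
$$\pi_0,\pi_1:W \times B^n \to O, \qquad \rho:O \to W, \qquad \rho_1,\dots,\rho_n:O \to B.$$
We write $\bar\rho = (\rho_1,\dots,\rho_n)$.

Suppose that the sorts $K_W$ and $K_B$ of an algebra $K$ have been specified, together with a subset $Z \subseteq K_W \times K_B^n$. By \textbf{doubling away from} $Z$ we mean the following choice of $K_O$. We take two copies of $K_W \times K_B^n$ and identify them along $Z$. The operations $\pi_0,\pi_1$ are the two insertions, and $(\rho,\bar\rho)$ is the projection back to $K_W \times K_B^n$. Thus $\pi_0(w,t) = \pi_1(w,t)$ if and only if $(w,t) \in Z$.
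\end{Par}

\begin{Def}\label{def:M}
We define three finite algebras $G$, $F$, $H$.
\begin{enumerate}
\item In $G$, the sort $G_B$ is the $\Sigma$-algebra $2^Y$ (\ref{exa:Y}, \ref{par:powerset}). The sort $G_W$ is $2^Y$ under symmetric difference, and $g$ is the identity map. The sort $G_E$ is the set of marks of $Y$, and $G_P = \{c\}$; the maps $\epsilon$ and $\omega$ are the inclusions. The sort $G_O$ is obtained by doubling away from $Z_G = \{(w,t) \mid t \text{ is valid}\}$.
\item In $F$, the sort $F_B$ has one element and $F_W = \FF$. We put $F_E = F_O = \FF \times 2$, with $\epsilon$ and $\rho$ the first projections, and $F_P = \FF$, with $\omega$ the identity map. Finally, $\pi_0(w,t) = \pi_1(w,t) = (w,0)$.
\item In $H$, the sort $H_B$ has one element and $H_W = \FF$. We put $H_E = \{0\}$, with $\epsilon(0) = 0$, and $H_P = \{0,1,1'\}$, with $\omega(0) = 0$ and $\omega(1) = \omega(1') = 1$. The sort $H_O$ is obtained by doubling away from $Z_H = \{(w,t) \mid w = 0\}$.
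\end{enumerate}
In $F$ and $H$, the operations with values in $B$ are the only possible ones. The \textbf{algebra associated to} $T$ is the product
$$M_T = G \times F \times H.$$
Its operation tables can evidently be computed from $T$.
\end{Def}

\begin{Thm}\label{thm:dichotomy}
If $T$ tiles the plane, then $M_T$ is standard. If $T$ does not tile the plane, then $M_T$ is ambiguous.
\end{Thm}

The proof will be completed in \S\ref{sec:proof}. The following table indicates the part played by each factor.
\begin{center}
\begin{tabular}{|c|>{\raggedright}p{2.3in}|>{\raggedright}p{2.7in}|}
\hline
 & A continuous homomorphism comes from & It is used to separate \tabularnewline \hline\hline
$G$ & a morphism of parity sets & elements of sort $B$; also $\pi_0(w,t)$ from $\pi_1(w,t)$ when $t$ is not valid \tabularnewline \hline
$F$ & any continuous functional, with two clopen sets & elements of sorts $W$ and $E$; also elements of sort $O$ that are not values of $\pi_0$ or $\pi_1$ \tabularnewline \hline
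$H$ & a continuous functional that vanishes on a prescribed set, with one clopen set & elements of one fibre of $\omega$; also $\pi_0(w,t)$ from $\pi_1(w,t)$ when $t$ is valid \tabularnewline \hline
\end{tabular}
\end{center}

\section{Valid labellings and tilings of the plane}\label{sec:tilings}

The two propositions of this section show that lifting the parity function from $\FF$ to $\NN$ gives access to a grid, and that on $\Omega$ this grid cannot be avoided.

\begin{Prop}\label{prop:label}
Suppose that $T$ tiles the plane. Let $X$ be a parity set, and suppose that some additive function $f:X \to \NN$ reduces to $c$ modulo $2$. Then $X$ has a valid labelling.
\end{Prop}
\begin{proof}
Let $\theta$ be a tiling of $\ZZ^2$. For a positive integer $p$, let $v(p)$ be the exponent of the largest power of $2$ dividing $p$, and put $v(0) = 0$. Given $x \in X$, write $p = f(x[1])$ and $q = f(x[2])$, and define
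$$\begin{array}{lcl}
\eq(x) = 1 & \Longleftrightarrow & p,q > 0 \text{ and } v(q) = v(p),\\[2pt]
\su(x) = 1 & \Longleftrightarrow & p,q > 0 \text{ and } v(q) = v(p) + 1,\\[2pt]
t_a(x) = 1 & \Longleftrightarrow & a = \theta(v(p),v(q)).
\end{array}$$
Condition (V0) is clear. Fix $x$ and put $f_j = f(x[j])$. By additivity, the two numbers that determine the labels of $x[I,J]$ are $\sum_{j \in I}f_j$ and $\sum_{j \in J}f_j$.

Under the hypothesis of (V1), the numbers $f_1$ and $f_2$ are odd, so both are positive and have valuation $0$.

Under the hypothesis of (V2), we have $f_j = 2^r k_j$ for $j = 1,2,3$, with a common $r$ and with each $k_j$ odd. Two of the $k_j$ are congruent modulo $4$, and their sum is then congruent to $2$ modulo $4$. So the sum of the corresponding two $f_j$ has valuation $r+1$, while the remaining one has valuation $r$.

Under the hypothesis of (V3), all the $f_j$ are positive and $v(f_3) = v(f_1) + 1 = v(f_2) + 1 = v(f_4)$.

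Under the hypothesis of (V4), put $i = v(f_1)$ and $j = v(f_3)$, so that $v(f_2) = i+1$. The two pairs in question are $(\theta(i,j),\theta(i+1,j))$ and $(\theta(j,i),\theta(j,i+1))$, which lie in $T_1$ and $T_2$ respectively.
\end{proof}

\begin{Prop}\label{prop:tile}
If the parity set $\Omega$ has a valid labelling, then $T$ tiles the plane.
\end{Prop}
\begin{proof}
Fix a valid labelling. For disjoint finite sets $a,b \subseteq \NN$, write $\eq(a,b)$, $\su(a,b)$ and $\tau(a,b)$ for the labels of $(a,b,\emptyset,\emptyset)$.

We construct infinite families $L_0,L_1,\dots$ of finite sets, and for each $a \in L_k$ a finite set $\hat a \supseteq a$, with the following properties:
\begin{enumerate}
\item[(i)] if $a,a' \in L_k$ are distinct, then $\hat a \cap \hat a' = \emptyset$ and $\eq(a,a') = 1$;
\item[(ii)] each $u \in L_{k+1}$ has a \textit{predecessor} $a \in L_k$ with $a \cap u = \emptyset$, $\hat a \subseteq \hat u$ and $\su(a,u) = 1$.
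\end{enumerate}
Here the sets $\hat a$ are understood to depend on the level $k$. Let $L_0$ consist of the singletons, with $\hat a = a$. Then (i) holds by (V1).

Given $L_k$, divide it into triples. By (i) and (V2), the members of each triple can be named $a,b,b'$ in such a way that $\su(a,b \cup b') = 1$. We put $u = b \cup b'$ into $L_{k+1}$, with predecessor $a$ and with $\hat u = \hat a \cup \hat b \cup \hat b'$. This secures (ii), and the sets $\hat u$ coming from different triples are disjoint. If $u$ and $u'$ come from different triples and have predecessors $a$ and $a'$, then $(a,a',u,u')$ belongs to $\Omega$. Applying (V3) at this point, we obtain $\eq(u,u') = 1$. Thus (i) holds for $L_{k+1}$.

Now let $k \in \NN$, and choose distinct $u_k,u'_k \in L_k$. Taking predecessors repeatedly, we obtain sequences $u_0,\dots,u_k$ and $u'_0,\dots,u'_k$. In each of them, consecutive terms are disjoint and are related by $\su$. Every $u_i$ is disjoint from every $u'_j$, since these sets lie in $\hat u_k$ and $\hat u'_k$ respectively. Put
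$$\theta(i,j) = \tau(u_i,u'_j) \qquad (0 \leq i,j \leq k).$$
For $i < k$, condition (V4) at $(u_i,u_{i+1},u'_j,\emptyset)$ gives $(\theta(i,j),\theta(i+1,j)) \in T_1$. For $j < k$, condition (V4) at $(u'_j,u'_{j+1},u_i,\emptyset)$ gives $(\theta(i,j),\theta(i,j+1)) \in T_2$. So $T$ tiles every square, and hence the plane (\ref{par:tilings}).
\end{proof}

\section{Continuous homomorphisms into the three factors}\label{sec:homs}

In this section we reduce membership in $\Qc(M_T)$ to the existence of certain continuous functionals. No assumption is made on whether $T$ tiles the plane.

\begin{Def}\label{def:adm}
A Boolean topological algebra $A$ in the signature of $M_T$ is \textbf{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] There is a full parity set $X$ such that $A_B$ is topologically isomorphic to the $\Sigma$-algebra $2^X$. We identify $A_B$ with $2^X$.
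\item[(A2)] $A_W$ is a vector space over $\FF$, and $g$ is linear. For all $e \in A_E$ and $p \in A_P$, the function $g\epsilon(e)$ is a mark of $X$ and $g\omega(p) = c$.
\item[(A3)] $\rho\pi_i(w,t) = w$ and $\bar\rho\pi_i(w,t) = t$ for $i = 0,1$. If $\pi_0(w,t) = \pi_1(w,t)$, then the labelling $t$ is valid.
\end{enumerate}
For such an algebra we put
$$N_A = \epsilon(A_E) \,\cup\, \{w \in A_W \mid \pi_0(w,t) = \pi_1(w,t) \text{ for some } t\}.$$
An element $w \in A_W$ is \textbf{critical} if at least one of the following holds:
\begin{enumerate}
\item[(C1)] $w = \omega(p) = \omega(p')$ for some distinct $p,p' \in A_P$;
\item[(C2)] $\pi_0(w,t) \ne \pi_1(w,t)$ for some valid labelling $t$.
\end{enumerate}
\end{Def}

\begin{Lem}\label{lem:adm}
Every non-trivial Boolean topological algebra $A$ with $|A| \in \Q(M_T)$ is admissible.
\end{Lem}
\begin{proof}
Each identity or quasi-identity that holds in $G$, $F$ and $H$ holds in $A$. In particular, $A_B$ is a Boolean algebra on which the $\sigma_m$ are continuous endomorphisms satisfying \eqref{eq:laws}. By \ref{par:profinite} we may identify $A_B$ with $2^X$, where $X$ is the set of continuous Boolean homomorphisms $A_B \to 2$. Put $xm = x \circ \sigma_m$. By \eqref{eq:laws}, this makes $X$ a right $\Gamma$-set on which $c$ is additive, and $A_B$ is then the $\Sigma$-algebra of \ref{par:powerset}.

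As $A$ is non-trivial, there is a homomorphism $A \to M_T$, and hence a homomorphism $A \to G$. Since $Y$ is full, each closed term $\kappa_\gamma$ is non-zero in $G$, and so it is non-zero in $A$. Therefore $X$ is full.

In view of \eqref{eq:mark}, condition (A2) is a set of identities. Condition (A3) consists of identities together with the quasi-identity
$$\pi_0(w,t) = \pi_1(w,t) \;\Longrightarrow\; \nu(t) = 1.$$
All of these hold in $G$ by construction. They also hold in $F$ and $H$, where every equation of sort $B$ is true.
\end{proof}

\begin{Lem}\label{lem:homs}
Let $A$ be admissible, with $A_B = 2^X$.
\begin{enumerate}
\item For each morphism $y:Y \to X$ there is a continuous homomorphism $h:A \to G$ with $h_B = y^*$.
\item Let $\lambda$ be a continuous functional on $A_W$, let $U_E \subseteq A_E$ be clopen, and let $U_O \subseteq A_O$ be a clopen set that avoids the images of $\pi_0$ and $\pi_1$. Then there is a continuous homomorphism $h:A \to F$ with $h_W = \lambda$, $h_E = (\lambda\epsilon,\chi_{U_E})$ and $h_O = (\lambda\rho,\chi_{U_O})$.
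\item Let $\lambda$ be a continuous functional on $A_W$ that vanishes on $N_A$, and let $U_P \subseteq A_P$ be clopen. Then there is a continuous homomorphism $h:A \to H$ with $h_W = \lambda$ such that $h_P(p) = 1'$ if and only if $\lambda\omega(p) = 1$ and $p \in U_P$.
\end{enumerate}
\end{Lem}
\begin{proof}
For 2, put $h_P = \lambda\omega$. The resulting family of maps is a continuous homomorphism, by (A3) and the hypothesis on $U_O$.

For 1, put $h_W = y^*g$ and $h_E = y^*g\epsilon$, and let $h_P$ be the unique map. By (A2), $h_E$ takes values in the set of marks of $Y$, and these maps preserve all operations that do not involve the sort $O$.

For 3, let $h_B$ and $h_E$ be the unique maps. Define $h_P(p) = 1'$ in the stated case, and $h_P(p) = \lambda\omega(p)$ otherwise. Since $\lambda\epsilon = 0$, these maps also preserve all operations that do not involve $O$.

It remains to define $h_O$ in cases 1 and 3. Write $K$ for $G$ or $H$ respectively, and abbreviate $(h_W(w),h_B(t))$ to $h(w,t)$. In both cases,
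\begin{equation}\label{eq:glue}
\pi_0(w,t) = \pi_1(w,t) \;\Longrightarrow\; h(w,t) \in Z_K .
\end{equation}
For $K = G$ this holds because $t$ is valid by (A3), so that $y^*t$ is valid. For $K = H$ it holds because $w \in N_A$. Consider the compact sets
$$C_i = \{\pi_i(w,t) \mid h(w,t) \notin Z_K\} \subseteq A_O \qquad (i = 0,1).$$
By (A3), an equation $\pi_0(w,t) = \pi_1(w',t')$ forces $(w,t) = (w',t')$. So \eqref{eq:glue} shows that $C_0$ and $C_1$ are disjoint. Choose a clopen set $U \supseteq C_1$ that avoids $C_0$, and define
$$h_O(o) = \pi_{\chi_U(o)}\bigl(h(\rho(o),\bar\rho(o))\bigr) \in K_O .$$
This map is continuous, and it commutes with $\rho$ and $\bar\rho$. Finally, let $o = \pi_i(w,t)$. If $h(w,t) \notin Z_K$, then $\chi_U(o) = i$. If $h(w,t) \in Z_K$, then $\pi_0$ and $\pi_1$ agree at $h(w,t)$. Either way $h_O(o) = \pi_i(h(w,t))$.
\end{proof}

\begin{Prop}\label{prop:criterion}
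Let $A$ be admissible.
\begin{enumerate}
\item If $|A| \in \Q(M_T)$, then no critical element lies in $\langle N_A \rangle$.
\item $A \in \Qc(M_T)$ if and only if, for each critical element $w$, there is a continuous functional that vanishes on $N_A$ and sends $w$ to $1$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $w$ be critical, and consider the pair of distinct elements named in (C1) or (C2). Every homomorphism from $|A|$ to $G$ or to $F$ identifies this pair. In case (C1), this is because $\omega$ is injective in both algebras. In case (C2), it is because $\pi_0 = \pi_1$ in $F$, while a homomorphism to $G$ preserves the equation $\nu(t) = 1$.

Hence, if a homomorphism to $M_T$ separates the pair, then so does its component $h:|A| \to H$. In $H$, the fibre of $\omega$ over $0$ has one element, and $\pi_0(0,t) = \pi_1(0,t)$. Therefore $h_W(w) = 1$. Also, in $H$ the map $\epsilon$ is zero and $\pi_0(1,t) \ne \pi_1(1,t)$, so the functional $h_W$ vanishes on $N_A$. If the original homomorphism is continuous, then so is $h_W$. This proves 1 and the forward implication in 2.

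Conversely, assume that the stated functionals exist. Lemma \ref{lem:homs} provides at least one continuous homomorphism from $A$ to each of $G$, $F$, $H$: for $G$ we use \ref{exa:Y} and the fullness of $X$, and for $F$ and $H$ we take $\lambda = 0$. So every continuous homomorphism to one factor is a component of a continuous homomorphism to $M_T$. It therefore suffices to separate distinct elements $a,a'$ of the same sort by a continuous homomorphism to one of the factors.

\textit{Sort $B$.} Choose $x \in X$ with $a(x) \ne a'(x)$. By \ref{exa:Y}, the point $x$ is in the image of a morphism $y:Y \to X$, and we apply \ref{lem:homs}(1).

\textit{Sorts $W$ and $E$.} Apply \ref{lem:homs}(2) with $U_O = \emptyset$, using a continuous functional or a clopen set $U_E$ that separates $a$ from $a'$. The functional exists by \eqref{eq:closed}.

\textit{Sort $P$.} If $\omega(a) \ne \omega(a')$, then any homomorphism that separates these two elements separates $a$ from $a'$. Otherwise $w = \omega(a)$ is critical. We then apply \ref{lem:homs}(3) with a functional sending $w$ to $1$, and with a clopen set $U_P$ that contains $a$ but not $a'$.

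\textit{Sort $O$.} By the cases already treated, we may assume that $\rho(a) = \rho(a') = w$ and $\bar\rho(a) = \bar\rho(a') = t$. Let $C$ be the union of the images of $\pi_0$ and $\pi_1$, which is closed. If one of the two elements, say $a$, lies outside $C$, then we apply \ref{lem:homs}(2) with a clopen set $U_O$ that contains $a$ and avoids $C \cup \{a'\}$. Otherwise (A3) shows that $\{a,a'\} = \{\pi_0(w,t),\pi_1(w,t)\}$.

If $t$ fails to be valid at some point $x$, choose a morphism $y:Y \to X$ whose image contains $x$. Then $y^*t$ is not valid, so the homomorphism of \ref{lem:homs}(1) separates $a$ from $a'$. If $t$ is valid, then $w$ is critical. In this case \ref{lem:homs}(3) gives a continuous homomorphism $h:A \to H$ with $h_W(w) = 1$, and $h$ separates $a$ from $a'$.
\end{proof}

\section{Proof of the dichotomy}\label{sec:proof}

We treat the two assertions of Theorem \ref{thm:dichotomy} in turn.

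\begin{Prop}
If $T$ tiles the plane, then $M_T$ is standard.
\end{Prop}
\begin{proof}
Let $A$ be a Boolean topological algebra with $|A| \in \Q(M_T)$. Trivial algebras belong to $\Qc(M_T)$, so by \ref{lem:adm} we may assume that $A$ is admissible, with $A_B = 2^X$. Let $w$ be critical. By \ref{prop:criterion}(2), we must find a continuous functional that vanishes on $N_A$ and sends $w$ to $1$.

\textit{Case 1: $X$ has a valid labelling $t$.} We claim that
$$\langle N_A \rangle = \{v \in A_W \mid \pi_0(v,t) = \pi_1(v,t)\}.$$
The right-hand side is contained in $N_A$ by definition. An element $v$ outside the right-hand side is critical by (C2), so it lies outside $\langle N_A \rangle$ by \ref{prop:criterion}(1). This proves the claim, and it follows that $\langle N_A \rangle$ is closed. By \ref{prop:criterion}(1) again, $w \notin \langle N_A \rangle$. The required functional now exists by \eqref{eq:closed}.

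\textit{Case 2: $X$ has no valid labelling.} Then $N_A = \epsilon(A_E)$, by (A3). Also $w$ must satisfy (C1), so $g(w) = c$ by (A2). Suppose that the required functional does not exist. By \ref{prop:alternative}, $w$ is an integral of $\epsilon$ with respect to some distribution $\mu$ on $A_E$.

For each $x \in X$, the map $\lambda_x:A_W \to \FF$ given by $\lambda_x(v) = g(v)(x)$ is a continuous functional. Hence
$$c(x) = \lambda_x(w) = \mu(\lambda_x\epsilon) \qquad (x \in X).$$
Let $X_0$ be a finite $\Gamma$-invariant subset of $X$. Applying \ref{lem:dirac} to the functions $\lambda_x\epsilon$ with $x \in X_0$, we obtain $s_1,\dots,s_k \in A_E$ such that
$$c(x) \equiv \sum_{i=1}^k g\epsilon(s_i)(x) \pmod 2 \qquad (x \in X_0).$$
Each $g\epsilon(s_i)$ is a mark. So the sum on the right, computed in $\NN$, is an additive function on $X_0$ that reduces to $c$. By \ref{prop:label}, the parity set $X_0$ has a valid labelling.

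Any extension of this labelling to $X$ is valid at each point of $X_0$, because $X_0$ is invariant. Every finite subset of $X$ lies in a finite invariant subset, because $\Gamma$ is finite. Hence the closed sets
$$\{t \in (2^X)^n \mid t \text{ is valid at } x\} \qquad (x \in X)$$
have the finite intersection property. By compactness $X$ has a valid labelling, contrary to the assumption of this case.
\end{proof}

\begin{Prop}
If $T$ does not tile the plane, then $M_T$ is ambiguous.
\end{Prop}
\begin{proof}
We define two Boolean topological algebras $A^0$ and $A^1$, which differ only in the operation $\omega$. Both have $B$-sort $2^\Omega$ and $W$-sort $\FF^{\NN} \times \FF$, with
$$g(u,r)(x) = \sum_{j \in x_1}u_j \qquad (u \in \FF^{\NN},\; r \in \FF,\; x \in \Omega).$$
The map $g$ is linear, and it is continuous because each $x_1$ is finite. With $S \subseteq \FF^{\NN}$ as in \ref{exa:ones}, the $E$-sort is $S \times \{0\}$, and $\epsilon$ is the inclusion. The $O$-sort is
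$$(\FF^{\NN} \times \FF) \times (2^\Omega)^n \times 2,$$
with $\pi_i(w,t) = (w,t,i)$ and with $\rho,\bar\rho$ the projections. The $P$-sort has two elements, and in $A^r$ the map $\omega$ sends both of them to $(\one,r)$.

The functions $g(e_j,0)$ are the marks of \ref{exa:omega}, the zero function is also a mark, and $g(\one,r) = c$. The operations $\pi_0$ and $\pi_1$ never agree. So each $A^r$ is admissible, and $N_{A^r} = S \times \{0\}$. By \ref{prop:tile}, $\Omega$ has no valid labelling. Therefore the only critical element of $A^r$ is $(\one,r)$.

The continuous functional $(u,r) \mapsto r$ vanishes on $S \times \{0\}$ and sends $(\one,1)$ to $1$. Hence $A^1 \in \Qc(M_T)$, by \ref{prop:criterion}(2). On the other hand, a continuous functional that vanishes on $S \times \{0\}$ also vanishes at $(\one,0)$, by \ref{exa:ones}. Hence $A^0 \notin \Qc(M_T)$.

Finally, choose a functional $\lambda$ on $\FF^{\NN}$ that vanishes on $S$ and sends $\one$ to $1$ (\ref{exa:ones}). The map
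$$\phi(u,r) = (u,\,r + \lambda(u))$$
is a linear automorphism of $\FF^{\NN} \times \FF$. It satisfies $g\phi = g$, it fixes $S \times \{0\}$ pointwise, and it sends $(\one,0)$ to $(\one,1)$. Taking $\phi$ on the sort $W$, the map $(w,t,i) \mapsto (\phi(w),t,i)$ on the sort $O$, and the identity on the other sorts, we obtain an isomorphism $|A^0| \cong |A^1|$.
\end{proof}

This completes the proof of Theorem \ref{thm:dichotomy}.

\begin{Rem}\label{rem:profinite}
Whether or not $T$ tiles the plane, every Boolean topological algebra $A$ with $|A| \in \Q(M_T)$ is profinite. To see this, we may assume that $A$ is admissible. Suppose that a finite clopen partition of each sort is given. By compactness there are an open subspace $W_0 \subseteq A_W$ and a finite invariant subset $X_0 \subseteq X$ such that the blocks containing $w$, $b$ and $\pi_i(w,t)$ depend only on the coset $w + W_0$ and on the restrictions of $b$ and $t$ to $X_0$. Shrink $W_0$ so that the functions in $g(W_0)$ vanish on $X_0$.

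Now partition $A_W$ into cosets of $W_0$, and partition $A_B$ according to restrictions to $X_0$. Refine the given partitions of $A_E$, $A_P$ and $A_O$ by pulling these two partitions back along $\epsilon$, $\omega$, $\rho$ and the $\rho_j$. In view of (A3), the result is a congruence. It has finitely many classes, all clopen, and it refines the given partitions. Thus continuous homomorphisms to finite algebras separate the elements of $A$.
\end{Rem}

\section{Algebras with one sort and two operations}\label{sec:onesort}

It remains to check that the usual ways of changing the signature preserve both standardness and ambiguity.

\begin{Par}[\textbf{The product of the sorts}]
Let $A$ be an algebra with sorts $1,\dots,k$. We define a one-sorted algebra $A^\flat$ on the set $A_1 \times \dots \times A_k$; cf.\ \cite{Barr}. It has the $k$-ary operation
$$\delta(a^1,\dots,a^k) = (a^1_1,\dots,a^k_k).$$
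For each operation $f:A_{s_1} \times \dots \times A_{s_l} \to A_s$ it has an operation $f^\flat$ of arity $l+1$, where $f^\flat(a^0,a^1,\dots,a^l)$ is obtained from $a^0$ by replacing its coordinate $s$ with $f(a^1_{s_1},\dots,a^l_{s_l})$. If $A$ is a Boolean topological algebra, then so is $A^\flat$, with the product topology.
\end{Par}

\begin{Lem}\label{lem:flat}
If a finite algebra $M$ is standard, then so is $M^\flat$. If $M$ is ambiguous, then so is $M^\flat$.
\end{Lem}
\begin{proof}
Write $\delta_s(a,a')$ for the value of $\delta$ with $a'$ in place $s$ and $a$ in all other places. Two elements $a,a'$ of $A^\flat$ have the same coordinate $s$ if and only if $\delta_s(a,a') = a$. Consequently a map $A^\flat \to M^\flat$ preserves $\delta$ if and only if it is a product of maps $h_s:A_s \to M_s$. Such a product preserves $f^\flat$ if and only if the family $(h_s)$ preserves $f$, and it is continuous if and only if each $h_s$ is continuous. Hence
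$$A \in \Qc(M) \;\Longleftrightarrow\; A^\flat \in \Qc(M^\flat).$$
The assertion about ambiguity follows at once.

Suppose now that $M$ is standard, and let $C$ be a Boolean topological algebra with $|C| \in \Q(M^\flat)$. Identify $|C|$ with a subalgebra of $(M^\flat)^I \cong (M^I)^\flat$ for some set $I$, and let $A_s \subseteq M_s^I$ be its projection to coordinate $s$. Closure under $\delta$ gives $C = A_1 \times \dots \times A_k$ as a set. Closure under the $f^\flat$ shows that the sets $A_s$ form a subalgebra of $M^I$.

Fix $o \in C$. The projection to coordinate $s$ restricts to a bijection from the closed set $\delta_s(o,C)$ onto $A_s$, and we use this bijection to give $A_s$ a Boolean topology. The projection $C \to A_s$ then corresponds to the continuous map $\delta_s(o,-)$. So $C \to A_1 \times \dots \times A_k$ is a continuous bijection, and hence a homeomorphism. Each operation $f$ is continuous because $f^\flat$ is continuous. Thus $C = A^\flat$ for a Boolean topological algebra $A$ with $|A| \in \Q(M)$. Since $M$ is standard, $A \in \Qc(M)$, and therefore $C \in \Qc(M^\flat)$.
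\end{proof}

\begin{Par}[\textbf{Reduction to two operations}]
Let $N$ be a finite one-sorted algebra with no nullary operations. By repeating operations and adding dummy variables, we may suppose that its operations are $f_1,\dots,f_k$, all of arity $k$, where $k \geq 2$. Let $N^\sharp$ be the algebra on $N^k$ with the two operations
$$a * b = (a_2,\dots,a_k,b_1), \qquad u(a) = (f_1(a),\dots,f_k(a)).$$
This is a presentation of the $k$-th matrix power of $N$; cf.\ \cite{Tay}.
\end{Par}

\begin{Lem}\label{lem:sharp}
If $N$ is standard, then so is $N^\sharp$. If $N$ is ambiguous, then so is $N^\sharp$.
\end{Lem}
\begin{proof}
Let $N^\natural$ be the algebra with $k$ sorts, each a copy of $N$, whose operations are the identity maps between the sorts together with $f_1,\dots,f_k$ on the first sort. In an algebra from $\Q(N^\natural)$, the maps between the sorts are compatible bijections. In the topological case they are homeomorphisms. Such an algebra is therefore determined by its first sort, as are its homomorphisms to $N^\natural$. So $N^\natural$ inherits standardness or ambiguity from $N$, and by \ref{lem:flat} so does $(N^\natural)^\flat$.

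We show that $N^\sharp$ and $(N^\natural)^\flat$ have the same term operations. The term $a * a$ shifts coordinates cyclically, and
$$(\cdots((a * b^1) * b^2)\cdots) * b^k = (b^1_1,\dots,b^k_1).$$
Hence every operation on $N^k$ whose output coordinates are prescribed coordinates of its arguments is a term operation of $N^\sharp$. These include $\delta$ and the operations induced by the identity maps between the sorts. Combining them with $u$, we also obtain each $f_j^\flat$. Conversely, each output coordinate of $*$ or of $u$ can be computed by a term of $(N^\natural)^\flat$, and $\delta$ assembles these coordinates.

Term-equivalent finite algebras generate quasivarieties that differ only in the choice of basic operations. The translation between them preserves homomorphisms and the continuity of operations. So it preserves both standardness and ambiguity.
\end{proof}

\begin{Thm}\label{thm:main}
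There is an algorithm that constructs from each tile set $T$ a finite one-sorted algebra, with one binary and one unary operation, that is standard if $T$ tiles the plane and is ambiguous otherwise.
\end{Thm}
\begin{proof}
Take $(M_T^\flat)^\sharp$, and apply \ref{thm:dichotomy}, \ref{lem:flat} and \ref{lem:sharp}.
\end{proof}

\begin{Cor}\label{cor:main}
For finite algebras $M$ with one binary and one unary operation, each of the following properties is $\Pi^0_1$-hard, and so is neither decidable nor recursively enumerable:
\begin{enumerate}
\item $M$ is standard.
\item $\Qc(M)$ is first-order axiomatizable.
\item Membership of a Boolean topological algebra in $\Qc(M)$ depends only on the isomorphism type of its underlying algebra.
\end{enumerate}
\end{Cor}
\begin{proof}
Each property implies the next, and the last says that $M$ is not ambiguous (\ref{par:standard}). So the algebra of \ref{thm:main} has all three properties if $T$ tiles the plane, and none of them otherwise. The result follows from Berger's theorem (\ref{par:tilings}).
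\end{proof}

\begin{thebibliography}{99}

\bibitem{Barr} M. Barr, \textit{The point of the empty set}, Cahiers Topologie G\'eom. Diff\'erentielle \textbf{13} (1972), 357--368.

\bibitem{Ber} R. Berger, \textit{The undecidability of the domino problem}, Mem. Amer. Math. Soc. \textbf{66} (1966).

\bibitem{CD} D. M. Clark and B. A. Davey, \textit{Natural dualities for the working algebraist}, Cambridge University Press, 1998.

\bibitem{CDFJ} D. M. Clark, B. A. Davey, R. S. Freese, and M. Jackson, \textit{Standard topological algebras: syntactic and principal congruences and profiniteness}, Algebra Universalis \textbf{52} (2004), 343--376.

\bibitem{CDHPT} D. M. Clark, B. A. Davey, M. Haviar, J. G. Pitkethly, and M. R. Talukder, \textit{Standard topological quasi-varieties}, Houston J. Math. \textbf{29} (2003), 859--887.

\bibitem{CDJP} D. M. Clark, B. A. Davey, M. G. Jackson, and J. G. Pitkethly, \textit{The axiomatizability of topological prevarieties}, Adv. Math. \textbf{218} (2008), 1604--1653.

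\bibitem{DPW} B. A. Davey, J. G. Pitkethly, and R. Willard, \textit{New-from-old full dualities via axiomatisation}, Ann. Pure Appl. Logic \textbf{169} (2018), 588--615; arXiv:1511.03001.

\bibitem{Joh} P. T. Johnstone, \textit{Stone spaces}, Cambridge University Press, 1982.

\bibitem{Lar} A. Larrauri, \textit{Ineffectiveness for search and undecidability of PCSP meta-problems}, preprint, 2025.

\bibitem{Lu} R. B. B. Lucyshyn-Wright, \textit{Functional distribution monads in functional-analytic contexts}, Adv. Math. \textbf{322} (2017), 806--860.

\bibitem{McK} R. McKenzie, \textit{The residual bound of a finite algebra is not computable}, Internat. J. Algebra Comput. \textbf{6} (1996), 29--48.

\bibitem{Moo} M. Moore, \textit{The undecidability of the definability of principal subcongruences}, J. Symb. Log. \textbf{80} (2015), 384--432.

\bibitem{Num} K. Numakura, \textit{Theorems on compact totally disconnected semigroups and lattices}, Proc. Amer. Math. Soc. \textbf{8} (1957), 623--626.

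\bibitem{NS} A. M. Nurakunov and M. M. Stronkowski, \textit{Profiniteness in finitely generated varieties is undecidable}, J. Symb. Log. \textbf{83} (2018), 1566--1578.

\bibitem{Rado} R. Rado, \textit{Studien zur Kombinatorik}, Math. Z. \textbf{36} (1933), 424--480.

\bibitem{Seg} G. Segal, \textit{Categories and cohomology theories}, Topology \textbf{13} (1974), 293--312.

\bibitem{Str} A. Stralka, \textit{A partially ordered space which is not a Priestley space}, Semigroup Forum \textbf{20} (1980), 293--297.

\bibitem{Tay} W. Taylor, \textit{The fine spectrum of a variety}, Algebra Universalis \textbf{5} (1975), 263--303.

\end{thebibliography}

\end{document}
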